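\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\alph*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mult}{\,\&\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand\Define[1]{\textbf{#1}}

\begin{document}

\title{Reflection Symmetry Characterises Jordan Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

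\begin{abstract}
In a JB-algebra, the elements that operator commute with a projection are the fixed points of an involutive automorphism. This property can be stated in terms of the order alone. We prove that it characterises JB-algebras among complete order unit spaces with a spectral theorem. No finiteness, atomicity, trace or homogeneity is assumed, and the involutions need not depend continuously on the projection. It follows that a spectral convex set is the normal state space of a JBW-algebra if and only if it is symmetric about each pair of complementary projective faces. This replaces the ellipticity condition of Iochum and Shultz by reflection symmetry. Equivalently, the Jordan product, and with it a sequential product of effects, can be recovered from the pinching inequality for sharp measurements.
\end{abstract}

\section{Introduction}

A JB-algebra is a real Jordan algebra with a compatible complete norm. The motivating example is the self-adjoint part of a C$^*$-algebra, with $a*b=\frac12(ab+ba)$. Two elements \Define{operator commute} when their multiplication operators $T_a$ and $T_b$ commute. Van de Wetering~\cite{vdW} showed that this relation behaves like commutation of self-adjoint operators. He deduced that the effects of a JB-algebra carry a sequential product $a\mult b=Q_{\sqrt a}b$, where $Q_a=2T_a^2-T_{a^2}$. Behind such results lies an old question in the opposite direction: which physically meaningful properties force an ordered vector space to be a Jordan operator algebra?

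We answer this question with a property of commutativity. An element operator commutes with an idempotent $p$ exactly when it is the sum of an element bounded by a multiple of $p$ and an element bounded by a multiple of $1-p$. So the commutant $\{p\}'$ is determined by the order. It is also the fixed space of the involutive automorphism $Q_{2p-1}$. In quantum theory this map is the phase flip $a\mapsto(2p-1)a(2p-1)$, and on the state space it is a reflection.

The standard setting for the question is the spectral theory of Alfsen and Shultz~\cite{AS76,AS03}. A spectral theorem is not enough by itself, because every smooth and strictly convex body in $\R^n$ is a spectral convex set. Alfsen and Shultz obtained a Jordan product from an additional algebraic identity between pairs of compressions; see~\cite[Chapter~9]{AS03}, and~\cite{JP} for a more general setting. Iochum and Shultz~\cite{IS} replaced the identity by \emph{ellipticity}. Like the facial homogeneity of Connes~\cite{Connes}, this asks for a one-parameter group of non-unital automorphisms of the cone for every projection. Other characterisations assume an order-reversing inversion on the interior of the cone~\cite{RT} or, in finite dimension, a sequential product on all effects~\cite{vdWseq}.

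Reflection symmetry has been known as a necessary condition since~\cite{AS78}. Characterisations based on it were obtained by Ayupov, Iochum and Yadgorov for finite-dimensional self-dual cones~\cite{AIY}, and by Ayupov and Yadgorov for modular Jordan algebras~\cite{AY}. Barnum and Hilgert~\cite{BH} characterised finite-dimensional Jordan state spaces by a different symmetry condition. The related programme of Friedman and Russo for Jordan triples has been carried out in the atomic case under further axioms~\cite{FR,NR}. As far as we know, reflection symmetry has not been shown to suffice without some finiteness assumption or a supply of pure states. Such assumptions exclude, for instance, the normal state spaces of type III factors. We show that they are not needed. The terms in the following statement are defined in Section~\ref{sec:prelim}.

\begin{theorem*}
Let $A$ be a spectral complete order unit space. Then the following are equivalent.
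\begin{enumerate}
\item $A$ is a JB-algebra with the given order and unit.
\item For every projection $p$, the commutant $\{p\}'$ is the fixed space of an involutive order automorphism.
\item For every projection $p$ there are retractions $U$ for $p$ and $U'$ for $1-p$ such that $a\leq 2(Ua+U'a)$ for all $a\geq0$.
\end{enumerate}
\end{theorem*}

For operators, the inequality in c) is the two-outcome case of Hayashi's pinching inequality~\cite{Hayashi}.

The main difficulty is that the hypothesis gives no regularity, and that there are no atoms with which to reduce to rank two. We first show that a projection orthogonal to its mirror image is exactly unbiased with respect to the mirror. From this we construct round circles of projections. The circles force the reflections to be norm continuous, and so produce a Lie algebra of bounded derivations. With the derivations we prove ellipticity, first for projections in special position and then in general by a variational argument. Section~\ref{sec:applications} gives the consequences for state spaces and for the sequential product.

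\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is an Archimedean order unit space that is complete in its order unit norm. An \Define{effect} is an element $p$ with $0\leq p\leq1$, and we write $p^\perp=1-p$. An \Define{automorphism} is a unital linear order isomorphism of $A$ onto itself. Automorphisms are isometries. All JB-algebras are unital, and we recognise them by the following criterion.

\begin{proposition}[{\cite[Proposition~3.1.6]{HOS}}]\label{prop:JB}
A complete order unit space is a JB-algebra if it has a Jordan product with unit $1$ for which $-1\leq a\leq1$ implies $0\leq a^2\leq1$.
\end{proposition}

Much of this section has counterparts in~\cite{AS03,FP}. We give proofs because our hypotheses are different.

\subsection{Projections and reflections}

\begin{definition}
For an effect $p$, let $A_p$ be the space of all $a$ with $-\lambda p\leq a\leq\lambda p$ for some $\lambda\geq0$. A \Define{retraction} for $p$ is a positive linear map $U:A\to A$ with $U1=p$ that is the identity on $A_p$. We call $p$ a \Define{projection} when both $p$ and $p^\perp$ have a retraction. Its \Define{commutant} is $\{p\}'=A_p+A_{p^\perp}$, and the elements of this space are said to \Define{commute} with $p$.
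\end{definition}

A retraction for $p$ is a contractive idempotent with range $A_p$. It kills $p^\perp$ and hence $A_{p^\perp}$. So for a projection $p$ the sum $A_p+A_{p^\perp}$ is direct and closed. Its order is componentwise, and its norm is the maximum of the norms of the components. Also $\pm a\leq\norm ap$ for $a\in A_p$, so a nonzero projection has norm $1$.

\begin{definition}
A projection $p$ \Define{splits} $a$ when $a=b-c$ with $0\leq b\in A_p$ and $0\leq c\in A_{p^\perp}$. The space $A$ is \Define{spectral} when for every element there is a least projection that splits it. A \Define{reflection} in a projection $p$ is an involutive automorphism with fixed space $\{p\}'$. The space $A$ is \Define{symmetric} when every projection has a reflection.
\end{definition}

\begin{example}\label{ex:JB}
In a JB-algebra every effect satisfies $0\leq p-p^2\leq p,p^\perp$, so projections are idempotent. Conversely, an idempotent $p$ has the retraction $Q_p$, and $Q_{2p-1}=2(Q_p+Q_{p^\perp})-\id$ is a reflection in $p$. So every JB-algebra is symmetric. A JBW-algebra is also spectral: the least projection splitting $a$ is the range projection of the positive part of $a$. See~\cite[Chapters~1 and~2]{AS03}.
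\end{example}

\begin{lemma}\label{lem:onesided}
If an effect $q$ has a retraction $U$ and a projection $r$ splits $2q-1$, then $q=r$.
\end{lemma}
\begin{proof}
We have $q=q_1+q_2$ with $r/2\leq q_1\leq r$ and $0\leq q_2\leq r^\perp/2$. Thus $r\in A_q$, and $r=Ur\leq q$, which gives $q_1=r$. Moreover $q_2\leq q$ and $q_2\leq r^\perp-q_2=q^\perp$. Hence $q_2=Uq_2\leq Uq^\perp=0$.
\end{proof}

\begin{remark}\label{rem:AS}
The spectral theories of Alfsen and Shultz~\cite[Chapter~8]{AS03} and of Foulis and Pulmannov\'a~\cite{FP} each use a distinguished class of projections, which contains a least splitting projection for every element. By Lemma~\ref{lem:onesided} such a class contains all projections. So a complete order unit space that is spectral in either of those senses is spectral in ours.
\end{remark}

\emph{From here until Theorem~\ref{thm:main}, $A$ is spectral and symmetric.}

\begin{lemma}\label{lem:unique}
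Each projection has only one reflection.
\end{lemma}
\begin{proof}
Write two reflections in $p$ as $S=2E-\id$ and $S'=2E'-\id$. The idempotents $E$ and $E'$ have the same range, so $EE'=E'$ and $E'E=E$. It follows that $(SS')^n=\id+2n(E'-E)$ for all $n$. These maps are isometries, so $E=E'$.
\end{proof}

We denote the reflection in $p$ by $S_p=S_{p^\perp}$, and put $E_p=\frac12(\id+S_p)$ and $N_p=\ker E_p$. Then
\[A=A_p\oplus N_p\oplus A_{p^\perp}.\]
Let $U_p$ be the idempotent onto the first summand. It is the composite of $E_p$ with any retraction for $p$, so it is itself a retraction. Let
\[T_p=\tfrac12(\id+U_p-U_{p^\perp}).\]
This operator acts as $1$, $\frac12$ and $0$ on the three summands. By Lemma~\ref{lem:unique}, conjugation by an automorphism $g$ takes $S_p$, $U_p$ and $T_p$ to $S_{gp}$, $U_{gp}$ and $T_{gp}$. Positivity of $S_p$ is the \Define{pinching inequality}
\begin{equation}\label{eq:pinch}
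a\leq 2E_pa\qquad\text{for }a\geq0.
\end{equation}

\begin{lemma}\label{lem:commute}
Let $p$ and $q$ be projections with $q\in\{p\}'$. Then $p\in\{q\}'$, and the maps $S_p,U_p,U_{p^\perp}$ commute with $S_q,U_q,U_{q^\perp}$. The element $pq:=U_pq=U_qp$ is a projection, and $U_{pq}=U_pU_q$.
\end{lemma}
\begin{proof}
Put $r=U_pq$. Since $q,q^\perp\in\{p\}'$, we have $r\leq q$ and $0\leq p-r=U_pq^\perp\leq q^\perp$. Hence $p\in\{q\}'$ and $U_qp=r$. As $S_q$ fixes $p$, it commutes with $S_p$, $U_p$ and $U_{p^\perp}$, and the same holds with $p$ and $q$ interchanged. The map $U_p$ leaves $A_q$, $N_q$ and $A_{q^\perp}$ invariant, so it commutes with $U_q$ and $U_{q^\perp}$. So does $U_{p^\perp}$.

Now $U_pU_q$ is a retraction for $r$, so $r$ is a projection by Lemma~\ref{lem:onesided}. It commutes with $p$ and $q$. Thus $U_r$ and $U_pU_q$ are commuting idempotents with the same range, and they are equal.
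\end{proof}

We use the following consequences without comment. Call projections $e$ and $f$ \Define{orthogonal} when $e\leq f^\perp$. Then $e+f=(e^\perp f^\perp)^\perp$ is a projection. Pairwise commuting projections generate a Boolean algebra of projections. An element $a$ that commutes with the generators commutes with the whole Boolean algebra, and $a=\sum_iU_{e_i}a$ for every finite partition $1=\sum_ie_i$ in it. An element is \Define{simple} when it is a linear combination of finitely many pairwise orthogonal projections with sum $1$.

\subsection{Spectral projections}

Write $[a>\lambda]$ for the least projection splitting $a-\lambda1$. Automorphisms preserve this construction. In particular, $[a>\lambda]$ commutes with every projection that commutes with $a$, and so the spectral projections of $a$ commute with each other.

\begin{lemma}\label{lem:spectral}
Let $a\in A$ and $\lambda\in\R$, and let $e$ and $p$ be projections.
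\begin{enumerate}
\item If $e\leq[a>\lambda]^\perp$, then $U_ea\leq\lambda e$. If $e\leq[a>\lambda]$, then $U_ea\geq\lambda e$, with equality only when $e=0$.
\item $a$ is a norm limit of simple elements formed from the Boolean algebra generated by its spectral projections.
\item If $U_pa\not\leq\lambda p$, then there is a nonzero projection $f\leq p$ with $U_fa\geq\lambda f$.
\item The projections $[a>0]$ and $[-a>0]$ are orthogonal, and $a\in A_r$, where $r$ is their sum.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The inequalities are clear. For the last claim we may take $\lambda=0$. Put $q=[a>0]$ and $b=U_qa\geq0$. If $U_ea=0$, then $U_eb=0$, and~\eqref{eq:pinch} gives $b\leq2U_{e^\perp}b$. Hence $b\in A_q\cap A_{e^\perp}=A_{q-e}$. So $q-e$ splits $a$, and $e=0$ by minimality.

b) By a), the projections $[a>\lambda]$ decrease with $\lambda$. They equal $1$ for $\lambda<-\norm a$ and $0$ for $\lambda\geq\norm a$. For $\lambda<\mu$ the difference $f=[a>\lambda]-[a>\mu]$ satisfies $\lambda f\leq U_fa\leq\mu f$. Now sum over a fine partition of an interval.

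c) The projection $r=[U_pa>\lambda]$ commutes with $p$. Take $f=pr$ and apply a) to $U_pa$.

d) The two projections commute. Their product $f$ satisfies $U_fa=0$, so $f=0$ by a). Also by a), $U_{r^\perp}a$ is both positive and negative.
\end{proof}

For a nonzero projection $k$, the \Define{corner} $A_k$ with order unit $k$ is again spectral and symmetric. Indeed, a retraction on $A_k$ composed with $U_k$ is a retraction on $A$. So by Lemma~\ref{lem:onesided} the projections of $A_k$ are the projections $q\leq k$ of $A$. The reflection $S_q$ restricts to a reflection of $A_k$. For $a\in A_k$ we have $k^\perp[a>0]=0$ by a), so $[a>0]$ is also the least projection splitting $a$ in $A_k$.

\begin{definition}
A projection $h$ is \Define{transversal} to a projection $p$ when $h$ is orthogonal to $S_ph$.
\end{definition}

\begin{lemma}\label{lem:odd}
Let $0\neq y\in N_p$. Then $[y>0]$ is nonzero and transversal to $p$. Moreover, $y$ is a norm limit of finite sums
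\begin{equation}\label{eq:odd}
\sum_i\lambda_i(h_i-S_ph_i),\qquad 0\leq\lambda_i\leq\norm y,
\end{equation}
where the $h_i$ are nonzero and transversal to $p$, and the projections $h_i+S_ph_i$ are pairwise orthogonal.
\end{lemma}
\begin{proof}
Put $h=[y>0]$. Since $S_py=-y$, we have $S_ph=[-y>0]$. Lemma~\ref{lem:spectral}.d) gives the first claim and shows that $y=U_hy-S_pU_hy$. Take a fine partition $(\lambda_i)$ of $[0,\norm y]$ and let the $h_i$ be the nonzero differences $[y>\lambda_i]-[y>\lambda_{i+1}]$.
\end{proof}

\section{Main results}

\subsection{Transversal projections are unbiased}

The first step is to apply the pinching inequality to the transversal projection instead of to $p$.

\begin{lemma}\label{lem:unbiased}
If $h$ is transversal to $p$, then $U_hp=\frac12h$.
\end{lemma}
\begin{proof}
Suppose that $U_hp\not\geq\gamma h$ for some $0<\gamma<\frac12$. Lemma~\ref{lem:spectral}.c), applied to $-p$, gives a nonzero projection $f\leq h$ with $U_fp\leq\gamma f$. It is transversal to $p$. Put $\bar f=S_pf$ and $k=f+\bar f$. Then $k$ commutes with $p$. The projection $e=kp$ is nonzero, since otherwise $f\leq p^\perp$ and $\bar f=f$.

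We have $U_fe\leq\gamma f$, and applying $S_p$ gives $U_{\bar f}e\leq\gamma\bar f$. Because $e\leq k$, also $U_{f^\perp}e=U_{\bar f}e$. Now~\eqref{eq:pinch} gives
\[e\leq2E_fe\leq2\gamma k,\]
which contradicts $\norm e=1$. Hence $U_hp\geq\frac12h$. The same argument gives $U_hp^\perp\geq\frac12h$, and these two elements have sum $h$.
\end{proof}

This already excludes third-order interference in the sense of Sorkin~\cite{Sorkin}.

\begin{proposition}\label{prop:additive}
If $e$ and $f$ are orthogonal projections, then $S_{e+f}=S_eS_f$ and $T_{e+f}=T_e+T_f$.
\end{proposition}
\begin{proof}
Put $e_1=e$, $e_2=f$ and $e_3=(e+f)^\perp$. We must show that $S_{e_1}S_{e_2}S_{e_3}=\id$ and $\sum_iT_{e_i}=\id$. It suffices to check this on a joint eigenvector $a\neq0$ of the three commuting involutions $S_{e_i}$.

If all three eigenvalues were $-1$, then $h=[a>0]\neq0$ would be transversal to each $e_i$. Lemma~\ref{lem:unbiased} would give $h=\sum_iU_he_i=\frac32h$. Nor can exactly one eigenvalue be $-1$, because an element that commutes with two of the $e_i$ commutes with the third. This proves the first identity.

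If all eigenvalues are $1$, then $\sum_iT_{e_i}a=\sum_iU_{e_i}a=a$. Otherwise, after relabelling, $a\in N_{e_1}\cap N_{e_2}\cap\{e_3\}'$. Then $U_{e_3}a=U_{e_3}U_{e_1^\perp}a=0$, so the $T_{e_i}$ multiply $a$ by $\frac12$, $\frac12$ and $0$.
\end{proof}

\subsection{Circles of projections}

Given a nonzero projection $h$ transversal to $p$, we put
\begin{equation}\label{eq:circle}
k=h+S_ph,\quad s=h-S_ph,\quad u=kp-kp^\perp,\quad q_t=\tfrac12(k+u\cos t+s\sin t).
\end{equation}
Thus $q_0=kp$ and $q_{\pi/2}=h$. The next proposition says that $u$ and $s$ behave like two Pauli matrices. It is the central step of the proof.

\begin{proposition}\label{prop:circle}
Every $q_t$ is a projection below $k$, and $S_{q_t}q_r=q_{2t-r}$ for all $t,r\in\R$.
\end{proposition}
\begin{proof}
On $A_k$ the reflections $S_p$ and $S_{kp}$ agree. Passing to this corner, we may assume that $k=1$. Then $u=2p-1$, $s=2h-1$ and $S_ph=h^\perp$. Lemma~\ref{lem:unbiased} for $h$ and $h^\perp$ gives $E_hp=\frac12 1$, that is, $S_hp=p^\perp$. The reflections $S_p$ and $S_h$ commute, because $S_pS_hS_p=S_{h^\perp}=S_h$. Their product $J$ is an involutive automorphism that acts as $-\id$ on the plane $\Pi=\R u+\R s$.

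Let $Z=\{p\}'\cap\{h\}'$, and let $C$ be the space of elements that commute with every projection in $Z$. Both spaces are closed and contain the spectral projections of their elements. We have $p,h\in C$. If $q\in C$ is a projection, then $S_q$ and $U_q$ preserve $C$. The projections in $Z\cap C$ form a Boolean algebra $\mathcal B$.

Let $0\neq l\in\mathcal B$. Since $S_h$ interchanges $lp$ and $lp^\perp$, both are nonzero. Likewise $lh\neq0$. For $x=\alpha u+\beta s$ we have $U_pU_lx=\alpha\,lp$ and $U_hU_lx=\beta\,lh$. Hence
\begin{equation}\label{eq:lower}
\norm{U_lx}\geq\max(|\alpha|,|\beta|).
\end{equation}
Fix $0\neq x\in\Pi$ and put $q=[x>0]\in C$. Then $Jq=[-x>0]$ is orthogonal to $q$, and $x\in A_{q+Jq}$.

\emph{Step 1. If a projection $c\in C$ is fixed by $J$ and commutes with $q$, then $c\in\mathcal B$.}
Write $c=w+z$ with $w=E_pc$. Both $w$ and $z$ lie in $C$ and are fixed by $J$. So $w$ is an effect in $Z$, and $z\in N_p\cap N_h$. We must show that $z=0$.

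Put $f=[z>0]$ and $\bar f=[-z>0]$. These lie in $C$ and are interchanged by both $S_p$ and $S_h$. Thus they are fixed by $J$, and $l=f+\bar f\in\mathcal B$. The spectral projections of $w$ lie in $Z$, so $f$ and $\bar f$ commute with $w$. They also commute with $z$, and hence with $c$. For $e=fc^\perp$ we get $0=U_ec=U_ew+U_ez$, where both terms are positive. So $U_ez=0$, and $e=0$ by Lemma~\ref{lem:spectral}.a). This shows that $f\leq c$. The same argument for $c^\perp=(1-w)-z$ shows that $\bar f\leq c^\perp$. Therefore $f=cl$ and $\bar f=c^\perp l$, and both commute with $q$.

Now $f$ is transversal to both $p$ and $h$. Lemma~\ref{lem:unbiased} gives $U_fu=U_fs=0$, so $U_{fq}x=0$. By Lemma~\ref{lem:spectral}.a), $f$ is orthogonal to $q$. Applying $J$, it is orthogonal to $Jq$ as well. The same holds for $\bar f$. Hence $U_lx=0$, and $l=0$ by~\eqref{eq:lower}. As $z\in A_l$, we conclude that $z=0$.

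\emph{Step 2. Localisation.}
By Step 1, $c=1-q-Jq$ lies in $\mathcal B$. Since $U_cx=0$, we get $c=0$, so $Jq=q^\perp$. If $e\leq q$ is a projection in $C$, then Step 1 shows that $l=e+Je$ lies in $\mathcal B$, and $e=lq$. By Lemma~\ref{lem:spectral}.b), the space $C\cap A_q$ is therefore the closed linear span of the $lq$ with $l\in\mathcal B$.

For an ultrafilter $\chi$ of $\mathcal B$, define a seminorm on $C$ by
\[\norm a_\chi=\inf_{l\in\chi}\norm{U_la},\]
and write $a\equiv b$ when $\norm{a-b}_\chi=0$. Reflections in projections of $C$ commute with every $U_l$, so they preserve this seminorm. In particular $J$ does. By~\eqref{eq:lower} the seminorm is a norm on $\Pi$, and $\norm u_\chi=\norm s_\chi=1$.

We have $lq\equiv q$ when $l\in\chi$, and $lq\equiv0$ otherwise. Thus for each $a\in\Pi$ there is a real $\mu(a)$ with $U_qa\equiv\mu(a)q$. Since $U_{q^\perp}a=JU_qJa=-JU_qa$, it follows that
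\begin{equation}\label{eq:fibre}
E_qa\equiv\mu(a)(2q-1)\qquad\text{for }a\in\Pi.
\end{equation}
For nonzero $l\in\mathcal B$ the projections $lq$ and $lq^\perp$ are interchanged by $J$, so both are nonzero. Together with $U_qx\geq0$ this gives $\mu(x)\geq0$. Taking $a=x$ in~\eqref{eq:fibre} we obtain
\begin{equation}\label{eq:sign}
x\equiv\norm x_\chi(2q-1).
\end{equation}
By~\eqref{eq:fibre} and~\eqref{eq:sign}, $S_q$ induces, modulo $\equiv$, an isometric involution of the normed plane $(\Pi,\norm\cdot_\chi)$ whose fixed space is $\R x$.

\emph{Step 3. The plane is Euclidean.}
The isometry group of this normed plane is compact, so it preserves an inner product. As $x$ was arbitrary, the group contains the orthogonal reflection in every line. Hence $\norm\cdot_\chi$ is Euclidean. The isometry $S_p$ fixes $u$ and negates $s$, so $u,s$ is an orthonormal basis.

For $x=u\cos t+s\sin t$ we now have $q\equiv q_t$ and $S_qq_r\equiv q_{2t-r}$, for every $\chi$. It remains to note that $a=0$ whenever $\norm a_\chi=0$ for all $\chi$. Indeed, given $\epsilon>0$, compactness of the Stone space of $\mathcal B$ provides a finite partition $1=\sum_il_i$ in $\mathcal B$ with $\norm{U_{l_i}a}\leq\epsilon$. Since $a=\sum_iU_{l_i}a$, we get $\norm a\leq\epsilon$.
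\end{proof}

The circles give uniform estimates, and in particular show that $p\mapsto S_p$ is uniformly continuous.

\begin{lemma}\label{lem:estimates}
Let $p$ and $q$ be projections and let $y\in N_p$.
\begin{enumerate}
\item $|\omega(y)|\leq2\norm y\sqrt{\omega(p)\omega(p^\perp)}$ for every state $\omega$. In particular, $\omega(p)=1$ implies $\omega=\omega\circ U_p$.
\item If $\norm{U_qp^\perp},\norm{U_{q^\perp}p}\leq\delta\leq\frac12$, then $\norm{E_qy}\leq2\sqrt{\delta(1-\delta)}\norm y$.
\item If $\norm{p-q}\leq\delta\leq\frac12$, then $\norm{S_p-S_q}\leq 2/n+8n\sqrt\delta$ for every integer $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) In the notation~\eqref{eq:circle}, $\omega(q_t)\geq0$ for all $t$. Hence
\[\omega(s)^2\leq\omega(k)^2-\omega(u)^2=4\,\omega(kp)\,\omega(kp^\perp).\]
Apply this to each term of~\eqref{eq:odd}, use the Cauchy--Schwarz inequality and pass to the limit.

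b) For a state $\rho$ with $\rho(q)>0$ we have $\rho\circ U_q=\rho(q)\omega$, where $\omega$ is a state with $\omega(p^\perp)\leq\delta$. So a) gives the stated bound for $\norm{U_qy}$. The same argument applies to $U_{q^\perp}y$.

c) The hypothesis of b) holds, also with $p$ and $q$ interchanged. Thus
\[(E_p-E_q)^2=E_p(\id-E_q)+E_q(\id-E_p)\]
has norm at most $4\sqrt\delta$. The isometry $W=S_qS_p$ satisfies $(W-\id)^2=-4W(E_p-E_q)^2$. Hence $\norm{(W^j-\id)(W-\id)}\leq16j\sqrt\delta$ for $j\geq0$. Now take norms in
\[n(W-\id)=W^n-\id-\sum_{j=0}^{n-1}(W^j-\id)(W-\id),\]
and use $\norm{W-\id}=\norm{S_p-S_q}$.
\end{proof}

\subsection{Derivations}

A \Define{derivation} is a bounded operator $D$ such that $e^{tD}$ is an automorphism for all real $t$. By the Lie--Trotter product and commutator formulas, the derivations form a norm-closed Lie algebra $\g$. Let $G$ be the group generated by their exponentials. For a projection $p$, let $\m_p$ be the space of derivations that anticommute with $S_p$. Every derivation is the sum of one in $\m_p$ and one that commutes with $S_p$.

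As for symmetric spaces~\cite{Loos}, products of two reflections along a circle form a one-parameter group.

\begin{lemma}\label{lem:rotation}
In the notation~\eqref{eq:circle}, there is a $D_h\in\m_p$ that vanishes on $A_{k^\perp}$ and satisfies $e^{tD_h}q_r=q_{r+t}$. In particular $D_hp=\frac12s$ and $D_hs=-u$. Furthermore
\begin{equation}\label{eq:harmonic}
T_{q_t}-T_{q_0}=\sin t\,[D_h,T_p]+(1-\cos t)\,[D_h,[D_h,T_p]].
\end{equation}
\end{lemma}
\begin{proof}
Put $\sigma_t=S_{q_t}$ and $R_t=\sigma_{t/2}\sigma_0$. By Proposition~\ref{prop:circle}, $\sigma_t\sigma_r\sigma_t=\sigma_{2t-r}$. Induction gives $R_{nt}=R_t^n$ for all integers $n$. By Lemma~\ref{lem:estimates}.c) the map $t\mapsto R_t$ is norm continuous. So it is a one-parameter group with a bounded generator $D_h\in\g$. It is the identity on $A_{k^\perp}$ and satisfies $R_tq_r=q_{r+t}$. Since $S_pq_t=q_{-t}$, we have $S_pR_tS_p=R_{-t}$, so $D_h\in\m_p$. The values on $p=q_0+pk^\perp$ and on $s=q_{\pi/2}-q_{-\pi/2}$ follow by differentiation.

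As $R_{4\pi}=\id$, the frequencies in the Fourier series of $R_t$ lie in $\frac12\mathbb Z$. A frequency $\pm\nu$ can occur only if $\ker(D_h^2+\nu^2)\neq0$. Suppose that this happens for some $\nu>1$. The involution $\sigma_0$ anticommutes with $D_h$. So it preserves this kernel, and $D_h$ interchanges its two eigenspaces there. Thus the kernel contains some $0\neq y\in N_{q_0}$.

Put $\theta=\pi/(2\nu)<\pi/2$. Then $R_{2\theta}y=-y$, which means that $\sigma_\theta y=y$. On the other hand,
\[E_{q_\theta}q_0=\tfrac12(q_0+q_{2\theta})=\cos^2(\theta/2)\,q_\theta+\sin^2(\theta/2)\,(k-q_\theta).\]
Lemma~\ref{lem:estimates}.b) for $q_0$ and $q_\theta$, with $\delta=\sin^2(\theta/2)$, gives $\norm y\leq\sin\theta\,\norm y$. This is a contradiction.

So $R_t$ has only frequencies of modulus at most $1$, and $T_{q_t}=R_tT_{q_0}R_{-t}$ has only frequencies of modulus at most $2$. By Proposition~\ref{prop:additive}, $T_{q_t}+T_{q_{t+\pi}}=T_k$ is constant. This leaves only the frequencies $0$ and $\pm1$. Such a function is determined by its value and its first two derivatives at $0$. Since $T_{q_t}+T_{pk^\perp}=R_tT_pR_{-t}$, these derivatives are $[D_h,T_p]$ and $[D_h,[D_h,T_p]]$. This proves~\eqref{eq:harmonic}.
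\end{proof}

\begin{proposition}\label{prop:tangent}
There is a constant $M$ such that the following hold for every projection $p$.
\begin{enumerate}
\item A derivation that commutes with $S_p$ kills $p$, and commutes with $U_p$ and $T_p$.
\item The map $D\mapsto Dp$ is a bijection from $\m_p$ to $N_p$, and $\norm D\leq M\norm{Dp}$.
\item The finite sums $\sum_i\lambda_iD_{h_i}$, where the $h_i$ are transversal to $p$ and the $h_i+S_ph_i$ are pairwise orthogonal, are dense in $\m_p$.
\item There is an $\epsilon_0>0$, possibly depending on $p$, such that $[a>\frac12]$ lies in the orbit $Gp$ whenever $a$ is at distance less than $\epsilon_0$ from $Gp$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) The projections $e^{tD}p$ commute with $p$. Distinct commuting projections are at distance $1$, so $e^{tD}p=p$ for small $t$. The claims follow.

b) and c) By Lemma~\ref{lem:estimates}.c) there is a universal $\delta_0>0$ such that $\norm{p-q}\leq\delta_0$ implies $\norm{S_p-S_q}\leq\frac12$. Let $D\in\m_p$. Then $Dp\in N_p$ and $e^{tD}=S_{q}S_p$ for $q=e^{tD/2}p$. Choose any $\tau>0$ with $\tau\norm{Dp}\leq2\delta_0$. Then $\norm{e^{tD}-\id}\leq\frac12$ for $0\leq t\leq\tau$. Hence $B=\frac1\tau\int_0^\tau e^{tD}dt$ has an inverse of norm at most $2$. From $\tau DB=e^{\tau D}-\id$ we get $\norm D\leq1/\tau$. This proves the estimate with $M=1/(2\delta_0)$.

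So the map $D\mapsto Dp$ is injective with closed range. By Lemmas~\ref{lem:odd} and~\ref{lem:rotation}, it takes the sums in c) to a dense subset of $N_p$. Both claims follow.

d) The map $(D,c)\mapsto e^D(p+c)$ from $\m_p\times\{p\}'$ to $A$ has derivative $(D,c)\mapsto Dp+c$ at the origin. This is an isomorphism by b). By the inverse function theorem, every $a$ near $p$ equals $e^D(p+c)$ with $\norm c<\frac12$. The projection $p$ splits $p+c-\frac121$, and it is the least such projection by Lemma~\ref{lem:spectral}.a). So $[a>\frac12]=e^Dp$. The claim near the other points of $Gp$ follows because $G$ consists of isometric automorphisms.
\end{proof}

\subsection{Ellipticity}

We now prove that $U_pT_qU_{p^\perp}=0$ for all projections $p$ and $q$. This is the algebraic form of the ellipticity condition of~\cite{IS}. We begin with the case where $q$ can be moved into special position by $G$.

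\begin{lemma}\label{lem:local}
Let $e$ and $q$ be projections with $e\leq q$ or $e\leq q^\perp$. Then $U_eT_{gq}U_{e^\perp}=0$ for all $g\in G$.
\end{lemma}
\begin{proof}
Since $T_{gq^\perp}=\id-T_{gq}$, we may assume that $e\leq q$. Let $\mathcal X$ be the closed space of bounded operators $X$ with $U_eXU_{e^\perp}=0$. It contains every operator that commutes with $U_e$, and every operator that anticommutes with $S_e$. In particular $T_q\in\mathcal X$.

Let $D\in\m_q$. We first show that $[D,T_q]$ and $[D,[D,T_q]]$ lie in $\mathcal X$. Write $D=D_++D_-$, where $D_\pm=\frac12(D\pm S_eDS_e)\in\m_q$. Both $D_+$ and $T_q$ commute with $S_e$ and $U_e$. So when the commutators are expanded, the terms without $D_-$ commute with $U_e$, and the terms with one $D_-$ anticommute with $S_e$.

Only $[D_-,[D_-,T_q]]$ remains. The derivation $D_-$ commutes with $S_eS_q=S_{q-e}$, and hence with $T_{q-e}$. As $T_q=T_e+T_{q-e}$, this term equals
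\[D_-^2T_e-2D_-T_eD_-+T_eD_-^2.\]
Now $D_-$ maps $A_{e^\perp}$ into $N_e$, where $T_e$ acts as $\frac12$. Multiplying by $U_e$ on the left and by $U_{e^\perp}$ on the right therefore gives $(0-1+1)U_eD_-^2U_{e^\perp}=0$.

Next let $D=\sum_i\lambda_iD_{h_i}$ be as in Proposition~\ref{prop:tangent}.c), and let $q^i_t$ be the circle determined by $q$ and $h_i$. These circles lie in pairwise orthogonal corners. By Lemma~\ref{lem:rotation}, $e^{tD}$ moves each $q^i_0$ to $q^i_{\lambda_it}$ and fixes $q-\sum_iq^i_0$. Proposition~\ref{prop:additive} gives
\[e^{tD}T_qe^{-tD}=T_q+\sum_i\bigl(T_{q^i_{\lambda_it}}-T_{q^i_0}\bigr).\]
This lies in $\mathcal X$, by~\eqref{eq:harmonic} and the first part of the proof. By density, $e^{tD}T_qe^{-tD}\in\mathcal X$ for every $D\in\m_q$. Differentiating, we see that $\mathcal X$ contains
\[\mathcal Y=\operatorname{span}\{(\ad D)^nT_q~;~D\in\m_q,\ n\geq0\}.\]

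Finally, we claim that $\ad D_1\cdots\ad D_n\,T_q\in\mathcal Y$ for all $D_1,\dots,D_n\in\g$. We use induction on $n$. We may assume that each $D_i$ either lies in $\m_q$ or commutes with $S_q$. Reordering the factors changes the expression only by shorter ones. If some $D_i$ commutes with $S_q$, we move it to the right, where it kills $T_q$. Otherwise we replace the product by its symmetrisation, which lies in $\mathcal Y$ by polarisation. This proves the claim. Expanding the exponentials that make up $g$ now shows that $T_{gq}=gT_qg^{-1}$ lies in the closure of $\mathcal Y$, and so in $\mathcal X$.
\end{proof}

The next lemma shows that special position can always be reached after shrinking one of the projections.

\begin{lemma}\label{lem:variational}
Let $p$ and $q$ be projections with $p\neq0$. Then some nonzero projection $e\leq p$ commutes with some element of $Gq$.
\end{lemma}
\begin{proof}
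Put $m=\sup_{r\in Gq}\norm{U_pr}$ and let $\epsilon>0$. Choose $r\in Gq$ with $\norm{U_pr}>m-\epsilon$. By Lemma~\ref{lem:spectral}.c) there is a nonzero projection $e\leq p$ with $U_er\geq(m-\epsilon)e$. We claim that $y=r-E_er\in N_e$ satisfies
\begin{equation}\label{eq:gradient}
\norm y\leq(1+M^2)\sqrt\epsilon.
\end{equation}

Assume that $y\neq0$ and let $\eta>0$. Choose $y_0=\sum_i\lambda_i(h_i-S_eh_i)$ as in~\eqref{eq:odd} with $\norm{y-y_0}\leq\eta$. Let $\lambda_1$ be the largest coefficient, so that $\lambda_1\geq\norm y-\eta$. Put $D=-D_{h_1}\in\m_e$ and $f=(h_1+S_eh_1)e$. Then $\norm D\leq M$, and $f$ is a nonzero projection below $e$. Lemma~\ref{lem:rotation} gives $U_fDy_0=\lambda_1f$. Also $U_fDE_er=0$, because $DE_er\in N_e$.

The maps $e^{tD}$ are isometries, so $\norm{e^{tD}-\id-tD}\leq t^2M^2$. For $t>0$ we obtain
\[U_fe^{tD}r\geq(m-\epsilon+t\lambda_1-tM\eta-t^2M^2)f.\]
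The left-hand side has norm at most $\norm{U_pe^{tD}r}\leq m$. Letting $\eta\to0$ gives $t\norm y\leq\epsilon+t^2M^2$. The choice $t=\sqrt\epsilon$ proves~\eqref{eq:gradient}.

For small enough $\epsilon$, Proposition~\ref{prop:tangent}.d) for $q$ now shows that $[E_er>\frac12]\in Gq$. This projection commutes with $e$, since $E_er$ does.
\end{proof}

\begin{proposition}\label{prop:elliptic}
$U_pT_qU_{p^\perp}=0$ for all projections $p$ and $q$.
\end{proposition}
\begin{proof}
Suppose that $U_pT_qb\neq0$ for some $b\in A_{p^\perp}$. After replacing $b$ by $-b$ if necessary, Lemma~\ref{lem:spectral}.c) gives a $\lambda>0$ and a nonzero projection $f\leq p$ with $U_fT_qb\geq\lambda f$. By Lemma~\ref{lem:variational}, some nonzero projection $e\leq f$ commutes with some $r\in Gq$. Replacing $e$ by $er$ or $er^\perp$, we may assume that $e\leq r$ or $e\leq r^\perp$. Since $q\in Gr$ and $b\in A_{e^\perp}$, Lemma~\ref{lem:local} gives $U_eT_qb=0$. But $U_eT_qb\geq\lambda e$, a contradiction.
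\end{proof}

\subsection{The Jordan product}

The passage from ellipticity to a Jordan product is due to Iochum and Shultz~\cite{IS} and to Alfsen and Shultz~\cite[Chapter~9]{AS03}. We repeat their argument in our setting. The positivity criterion in it goes back to~\cite{Connes,EH}.

\begin{lemma}\label{lem:commutative}
$T_pq=T_qp$ for all projections $p$ and $q$.
\end{lemma}
\begin{proof}
Let $a\geq0$, and let $\omega$ be a state with $\omega(a)=0$. For $\epsilon>0$ put $e=[a>\epsilon]$. Then $\epsilon e\leq a$, so $\omega(e)=0$, and $\omega=\omega\circ U_{e^\perp}$ by Lemma~\ref{lem:estimates}.a). Proposition~\ref{prop:elliptic} gives $\omega(T_qU_ea)=0$. Since $\norm{a-U_ea}\leq\epsilon$, it follows that $\omega(T_qa)=0$.

This implies that $(\id-tT_q)^{-1}$ is positive for small $|t|$. Indeed, suppose that $b\not\geq0$, and let $\omega$ be a state at which $b$ takes its minimum $-\lambda<0$. Applying the above to $a=b+\lambda1$ gives $\omega(b-tT_qb)=-\lambda(1-t\omega(q))<0$. Consequently $e^{tT_q}=\lim_n(\id-\frac tnT_q)^{-n}$ is positive for all real $t$. The same holds for $p$. By the commutator formula, $e^{t[T_p,T_q]}$ is positive for all real $t$.

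Put $x=[T_p,T_q]1=T_pq-T_qp$. Proposition~\ref{prop:elliptic} gives $U_pT_qp=U_pT_q1=U_pq$ and $U_{p^\perp}T_qp=0$. Hence $x\in N_p$, and likewise $x\in N_q$. So $[T_p,T_q]x=0$, and $1+tx=e^{t[T_p,T_q]}1\geq0$ for all real $t$. Thus $x=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a spectral complete order unit space. Then the following are equivalent.
\begin{enumerate}
\item $A$ is a JB-algebra with the given order and unit.
\item $A$ is symmetric.
\item For every projection $p$ there are retractions $U$ for $p$ and $U'$ for $p^\perp$ such that $a\leq2(Ua+U'a)$ for all $a\geq0$.
\end{enumerate}
In that case $T_p$ is multiplication by $p$, the reflection in $p$ is $Q_{2p-1}$, and the retractions in c) are $Q_p$ and $Q_{p^\perp}$.
\end{theorem}
\begin{proof}
The implication from a) to b) is Example~\ref{ex:JB}, and that from b) to c) is~\eqref{eq:pinch}. Given c), the map $U+U'$ is an idempotent with range $\{p\}'$, and $2(U+U')-\id$ is a positive involution. This is a reflection in $p$, so b) holds. Lemma~\ref{lem:unique} and Example~\ref{ex:JB} will then give the last assertion.

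It remains to prove that b) implies a). Let $A_0$ be the linear span of the projections. For $a=\sum_i\lambda_ip_i$ and $b=\sum_j\mu_jq_j$ in $A_0$, Lemma~\ref{lem:commutative} lets us put
\[a*b=\sum_i\lambda_iT_{p_i}b=\sum_j\mu_jT_{q_j}a.\]
The first expression does not depend on how $b$ is written, and the second does not depend on how $a$ is written. So $*$ is a well-defined symmetric bilinear map from $A_0\times A_0$ to $A$. It is separately continuous, and $1*a=a$.

A simple element $a$ of norm at most $1$ is a convex combination of elements $e-e^\perp$ with $e$ a projection. The operator $T_e-T_{e^\perp}=U_e-U_{e^\perp}$ is a contraction, so $\norm{a*b}\leq\norm b$. Simple elements are dense in $A$. By separate continuity, $\norm{a*b}\leq\norm a\norm b$ on all of $A_0$. Hence $*$ extends to a continuous commutative product on $A$.

Let $a=\sum_i\lambda_ie_i$ be simple. Then $a^2=\sum_i\lambda_i^2e_i$, so $0\leq a^2\leq\norm a^21$. The operators of multiplication by $a$ and by $a^2$ commute, because the $T_{e_i}$ do. Both facts extend to all $a\in A$ by continuity. The second is the Jordan identity, so $A$ is a JB-algebra by Proposition~\ref{prop:JB}.
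\end{proof}

\section{State spaces and the sequential product}\label{sec:applications}

Let $K$ be the base of a complete base norm space $V$, and put $A=V^*$. One calls $K$ a \Define{spectral convex set} when $A$ and $V$ are in spectral duality~\cite[Chapter~8]{AS03}. Then $A$ is spectral by Remark~\ref{rem:AS}. We need the following further facts from~\cite[Chapters~7 and~8]{AS03}. Every projection $p$ has a distinguished weak$^*$ continuous retraction $P$, its compression. The range of the preadjoint of $P$ is spanned by the \Define{projective face} $F_p=\{\omega\in K~;~\omega(p)=1\}$. A positive element $a$ with $Pa=0$ lies in $A_{p^\perp}$.

We call $K$ \Define{symmetric} when for every projection $p$ there is an affine involution of $K$ whose set of fixed points is the convex hull of $F_p\cup F_{p^\perp}$.

\begin{theorem}
The base $K$ of a complete base norm space is affinely isomorphic to the normal state space of a JBW-algebra if and only if it is spectral and symmetric.
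\end{theorem}
\begin{proof}
The normal state space of a JBW-algebra is spectral~\cite{AS03}, and the preadjoints of the maps $Q_{2p-1}$ are the required involutions.

Conversely, fix a projection $p$, and let $P$ and $P'$ be the compressions of $p$ and $p^\perp$. Extend the given involution linearly to $V$, let $S$ be its adjoint, and put $E=\frac12(\id+S)$. The preadjoint of $E$ is an idempotent onto the span of $F_p\cup F_{p^\perp}$. So $Ea$ and $a$ agree on both faces, which means that $PE=P$ and $P'E=P'$.

If $0\leq a\in A_p$, then $Ea\geq0$ and $P'Ea=0$. Hence $Ea\in A_p$, and $Ea=PEa=a$. The same holds for $p^\perp$, so $E$ fixes $\{p\}'$. For arbitrary $a$, the element $a-Pa-P'a$ vanishes on both faces and is therefore killed by $E$. Thus $E=P+P'$, and $S$ is a reflection in $p$.

By Theorem~\ref{thm:main}, $A$ is a JB-algebra. A JB-algebra that is a dual Banach space is a JBW-algebra, and its predual consists of the normal functionals~\cite[Theorem~4.4.16]{HOS}.
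\end{proof}

A general JB-algebra may have few projections, but it can be recognised through its bidual. In a spectral symmetric space, write $a^+=U_{[a>0]}a$.

\begin{corollary}
A complete order unit space $A$ is a JB-algebra if and only if $A^{**}$ is spectral and symmetric and $a^+\in A$ for every $a\in A$.
\end{corollary}
\begin{proof}
The bidual of a JB-algebra is a JBW-algebra~\cite[Theorem~4.4.3]{HOS}, in which $a^+$ is given by the continuous functional calculus. This proves necessity. Conversely, $A^{**}$ is a JB-algebra by Theorem~\ref{thm:main}. For $a\in A$, the square $a^2$ is a norm limit of linear combinations of $1$ and the elements $(a-\lambda1)^+$. So $A$ is a closed Jordan subalgebra of $A^{**}$.
\end{proof}

A retraction for $p$ describes a measurement of $p$ followed by a second measurement, and it is natural to write it as $a\mapsto p\mult a$. One inequality for these sharp measurements is enough to recover the sequential product of~\cite{vdW} on all effects.

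\begin{corollary}
Let $A$ be a spectral complete order unit space, and choose a retraction $a\mapsto p\mult a$ for every projection $p$. Suppose that for some $0<\gamma\leq2$,
\[a\leq\gamma\,(p\mult a+p^\perp\mult a)\qquad\text{for all projections $p$ and all }a\geq0.\]
Then $A$ is a JB-algebra, and $\&$ extends to a sequential product on its effects in the sense of Gudder and Greechie~\cite{GG}. If $\gamma<2$, then $A$ is associative.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $A$ is a JB-algebra and $p\mult a=Q_pa$. The extension $a\mult b=Q_{\sqrt a}b$ is a sequential product by~\cite[Section~4]{vdW}. If $N_p\neq0$ for some $p$, then Lemma~\ref{lem:odd} gives a nonzero $h$ transversal to $p$. The inequality $h\leq\frac\gamma2(h+S_ph)$ then forces $\gamma\geq2$. So for $\gamma<2$ all projections commute. Hence all multiplication operators commute, and $A$ is associative.
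\end{proof}

Finally, it is essential in Theorem~\ref{thm:main} that the automorphisms are involutions.

\begin{example}
Let $X=L^4[0,1]$, and order $A=\R\oplus X$ by the cone $\{(\lambda,x)~;~\norm x\leq\lambda\}$, with unit $(1,0)$. As $X$ is strictly convex, $A$ is spectral. Its nontrivial projections are the elements $p=\frac12(1,x)$ with $\norm x=1$, and $\{p\}'=\R\oplus\R x$.

Multiplication by $x$ identifies $L^4(|x|^4dt)$ with the functions in $X$ that vanish off the support of $x$. Let an invertible ergodic transformation of the probability measure $|x|^4dt$ act on these functions, and let $-\id$ act on the functions that vanish on the support of $x$. This gives a surjective isometry of $X$ with fixed space $\R x$. So every commutant $\{p\}'$ is the fixed space of an automorphism of $A$. But a JB-algebra with this cone would be a spin factor, and $X$ is not a Hilbert space.
\end{example}

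\end{document}
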